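\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem (Theorem \ref{main} and Corollary \ref{homology})}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathbb{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cind}{\textnormal{c-ind}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

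\title[Supersingular Representations of U(2,1)]{An Elementary Construction of Supersingular Representations of U(2,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the unramified unitary group in three variables over a nonarchimedean local field whose residue field has odd prime order $p$. Kozio\l\ and Xu attached an irreducible admissible supersingular mod-$p$ representation of $G$ to each supersingular Hecke module, and showed that different modules give different representations. We give a short proof of their theorem. Beyond the basic structure of $G$ and the existence of injective envelopes, it needs little more than the fact that $p$-groups have fixed vectors in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

Among the irreducible mod-$p$ representations of a $p$-adic reductive group, the hardest to produce are those not obtained by parabolic induction. These \emph{supersingular} representations were singled out by Barthel and Livn\'e (\cite{BL}) and classified for $\mathrm{GL}_2(\mathbb{Q}_p)$ by Breuil (\cite{Br}). For $\mathrm{GL}_2$ over any nonarchimedean local field, Pa\v{s}k\={u}nas (\cite{Pas04}) constructed examples by making the whole group act on an injective representation of a maximal compact subgroup.

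We are concerned with $G=\mathrm{U}(2,1)(E/F)$, where $F$ is a nonarchimedean local field, of any characteristic, with residue field of odd order $q=p^f$, and $E/F$ is the unramified quadratic extension. Let $K$ be the standard hyperspecial subgroup, $I(1)$ the pro-$p$-Iwahori subgroup, and $\hh$ the Hecke algebra of $I(1)$ over $\ol{\mathbb{F}}_p$. For $q=p$, Kozio\l\ and Xu (\cite{KX}) associate to a supersingular $\hh$-module $M$ a morphism $\mathcal{D}_M\to\mathcal{E}_M$ of coefficient systems on the tree of $G$, and take the image $\pi_{\mathcal{E}_M}$ of the induced map on $0$-homology. We prove their main theorem (\cite{KX}, Section 7.3) in the following form.

\begin{thmi}
Let $q=p$ and let $M$ be a supersingular $\hh$-module. There is an irreducible representation $\rho$ of $K$ whose injective envelope extends to a representation of $G$ in such a way that $\rho^{I(1)}$ is an $\hh$-module isomorphic to $M$. For every such extension, the $G$-representation $\pi$ generated by $\rho$ is irreducible, admissible and supersingular, and its $K$-socle is $\rho$. The isomorphism class of $\pi$ determines that of $M$. Every representation $\pi_{\mathcal{E}_M}$ is of this form.
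\end{thmi}

The proof in \cite{KX} classifies the finite-dimensional simple $\hh$-modules and compares them with Abdellatif's list of subquotients of principal series (\cite{Ab}). To match injective envelopes for the two maximal compact subgroups $K$ and $K'$, it uses Carter--Lusztig theory (\cite{CL}), highest weight modules, and results on composition factors from \cite{Hum}. A later construction for all groups of rank one (\cite{Ko}, \cite{HKV}) allows any $q$. It requires $F$ to have characteristic $0$, and it neither determines the socle nor separates different modules, so it does not give the theorem. It also relies on the classification of supersingular modules in \cite{Vig17} and the supersingularity criterion of \cite{OV}.

We keep the plan of Pa\v{s}k\={u}nas and Kozio\l--Xu, which is to glue two injective representations along the Iwahori subgroup $I$. We glue by means of the amalgam $G=K*_IK'$, as Breuil and Pa\v{s}k\={u}nas do for $\mathrm{GL}_2$ (\cite{BP}, Section 9; see also \cite{Ko}), so coefficient systems are not needed. None of the results mentioned in the previous paragraph is used. Three short arguments replace them.

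First, a principal series of the reductive quotient of $K$ or $K'$, restricted to a $p$-Sylow subgroup, is a line plus a free module of rank one. This yields the irreducible representations and the quadratic Hecke relations, with no character sums. When the Sylow subgroup has order $p$, it also shows that the principal series has length two (Lemma \ref{finite}). Duality twisted by $\mathrm{Gal}(E/F)$ supplies the one further fact needed for gluing (Lemma \ref{symmetry}).

Second, a single identity in $\hh$ shows that supersingular modules are characters killed by the product $\T_{s'}\T_s$ of the two standard generators (Lemma \ref{modules}). We do not need to know the other simple modules.

Third, $\T_s$ always maps into the $K$-socle. An eigenvector of $\T_{s'}\T_s$ in $\pi^{I(1)}$ with nonzero eigenvalue would therefore lie in $M$, which is impossible. Every subquotient of a principal series of dimension greater than one has such an eigenvector (Lemma \ref{ps}). For this we use the Borel restriction argument of Vign\'eras (\cite{Vig08}). The eigenvector, and the fact that $\T_{s'}\T_s$ maps into the socle, appear in Xu's work on restriction to the Borel subgroup (\cite{Xu}, Sections 4 and 5), which follows \cite{Pas07}.

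\medskip
\noindent\textbf{Remark on Terminology.} As in \cite{KX}, we call an irreducible representation of $G$ \emph{supersingular} if it is not a subquotient of a representation induced from a character of the Borel subgroup. For admissible representations this agrees with the definition by Hecke eigenvalues (\cite{AHHV}), a fact we do not use.

\section{Notation}

\subsection{General Notation}

All representations are smooth, with coefficients in $C=\ol{\mathbb{F}}_p$. We constantly use that a nonzero representation of a pro-$p$ group has a nonzero fixed vector.

Let $\varpi$ be a uniformizer of $F$, write $E=F(\sqrt{\epsilon})$ with $\epsilon\in\oo_F^\times$, and let a bar denote the nontrivial automorphism of $E/F$. We realize $G\subset\mathrm{GL}_3(E)$ as the unitary group of the form $\ol{x}_1y_3+\ol{x}_2y_2+\ol{x}_3y_1$, and put
$$K=G\cap\mathrm{GL}_3(\oo_E),\qquad K'=G\cap\begin{pmatrix}\oo_E&\oo_E&\pp_E^{-1}\\ \pp_E&\oo_E&\oo_E\\ \pp_E&\pp_E&\oo_E\end{pmatrix},\qquad I=K\cap K'.$$
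Then $I=H\ltimes I(1)$, where $I(1)$ is the pro-$p$-Sylow subgroup of $I$ and
$$H=\{\diag(a,\delta,\ol{a}^{-1}) : a^{q^2-1}=\delta^{q+1}=1\}.$$
All these groups are stable under $g\mapsto\ol{g}$. Let $B$ and $B^-$ be the upper and lower triangular subgroups of $G$, let $U$ be the unipotent radical of $B$, and let $U_0=U\cap K$. For $y\in E^\times$ with $\ol{y}=-y$, set
\begin{equation}\label{three}
n(y)=\begin{pmatrix}0&0&-y^{-1}\\0&1&0\\y&0&0\end{pmatrix}
=\begin{pmatrix}1&0&-y^{-1}\\0&1&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&0\\y&0&1\end{pmatrix}
\begin{pmatrix}1&0&-y^{-1}\\0&1&0\\0&0&1\end{pmatrix},
\end{equation}
and define
$$n_s=n(\sqrt{\epsilon}),\qquad n_{s'}=n(\varpi\sqrt{\epsilon}),\qquad t=(n_{s'}n_s)^{-1}=\diag(-\varpi,1,-\varpi^{-1}).$$

Throughout, $(L,n)$ denotes either $(K,n_s)$ or $(K',n_{s'})$. Let $L_1$ be the largest normal pro-$p$ subgroup of $L$, and let $\uu=I(1)/L_1$. We use the following standard facts (\cite{Ti}).
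\begin{itemize}
\item[(G1)] The group $G$ acts on a tree with an edge as fundamental domain, and the stabilizers of the two ends are $K$ and $K'$. Hence $G=K*_IK'$ (\cite{Se}, I.4.1, Theorem 6).
\item[(G2)] The quotient $L/L_1$ is the finite group $\mathrm{U}(2,1)$ over $\mathbb{F}_q$ if $L=K$, and $\mathrm{U}(1,1)\times\mathrm{U}(1)$ if $L=K'$. The image of $I$ is a Borel subgroup. Its unipotent radical $\uu$ has order $q^3$ or $q$ respectively, and permutes the cosets $gI\neq I$ in $L$ simply transitively.
\item[(G3)] We have $G=B\sqcup Bn_sU$ and $I(1)=U_0(I(1)\cap B^-)=(I(1)\cap B^-)U_0$.
\end{itemize}

We view characters $\chi$ of $H$ as characters of $I$. Both $n_s$ and $n_{s'}$ act on $H$ by $h\mapsto\ol{h}^{-1}$, and we write $\chi^s(h)=\chi(\ol{h}^{-1})$. Put $\gamma_\chi=\chi$ if $\chi=\chi^s$, and $\gamma_\chi=\chi\oplus\chi^s$ otherwise.

\begin{lemma}\label{extend}
If $\chi$ extends to a character of $L$, then $\chi=\chi^s$ and the extension is trivial on $n$. If $\chi=\chi^s$, then $\chi$ extends to $K'$.
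\end{lemma}

\begin{proof}
A character of $L$ is invariant under conjugation and trivial on unipotent elements, so the first claim follows from \eqref{three}. The map $\det\times\mathrm{id}:K'/K'_1\to\mathrm{U}(1)\times\mathrm{U}(1)$ restricts on $H$ to the surjection $(a,\delta)\mapsto(a^{1-q},\delta)$, whose kernel is $\{h\ol{h}:h\in H\}$. If $\chi=\chi^s$, then $\chi$ is trivial on this kernel, and so extends.
\end{proof}

\subsection{Hecke Operators}

Let $\hh=\End_G(\cind_{I(1)}^G1)$, and let $\T_g\in\hh$ correspond to the double coset $I(1)gI(1)$. For a representation $V$ of $G$, the algebra $\hh$ acts on the right of $V^{I(1)}$ by $x\T_g=\sum_u ug^{-1}x$, where $u$ runs over $I(1)/(I(1)\cap g^{-1}I(1)g)$. Write $\T_s=\T_{n_s}$ and $\T_{s'}=\T_{n_{s'}}$. By the Bruhat decomposition and the braid relations (\cite{Vig16}, Section 4), $\hh$ is generated by $\T_s$, $\T_{s'}$ and the $\T_h$ with $h\in H$, and $\T_{s'}\T_s=\T_{t^{-1}}$. Facts (G2) and (G3) give
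\begin{equation}\label{action}
x\T_n=\sum_{u\in\uu}un^{-1}x,\qquad\qquad x\T_{s'}\T_s=\sum_{u\in U_0/tU_0t^{-1}}utx.
\end{equation}
The first formula makes sense in any representation of $L$, and shows that $\T_n$ maps the $\chi$-eigenspace of $I$ to the $\chi^s$-eigenspace. The idempotent $e_\chi=|H|^{-1}\sum_h\chi(h)\T_h$ projects onto the $\chi$-eigenspace.

From now on, \emph{invariants} means $I(1)$-invariants. If the invariants of a representation form a line which generates it, then it is irreducible, since every nonzero subrepresentation contains that line.

\section{Representations of the Maximal Compact Subgroups}

The statements in this section are known; see \cite{CL}, \cite{KX}, Section 5, and, for $\mathrm{GL}_2$, \cite{Pas04}, Sections 3 and 4. We prove them directly. Two classical devices enter: cyclic Sylow subgroups, as in the study of $\mathrm{SL}_2(\mathbb{F}_p)$ in \cite{Alp}, and contravariant duality.

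\subsection{Weights}

A \emph{weight} of $L$ is an irreducible representation of $L$. In this section we write $\T=\T_n$. Let
$$P_\chi=C[L]\otimes_{C[I]}\chi\cong\ind_I^L\chi,\qquad \varphi=1\otimes1,$$
and let $Q$ be the span of the vectors $g\varphi$ with $g\in L\smallsetminus I$. Then $P_\chi=C\varphi\oplus Q$ as a representation of $I$. By (G2), $Q$ is the free $C[\uu]$-module on $n^{-1}\varphi$. Therefore
$$Q^{I(1)}=C\varphi\T,\qquad P_\chi^{I(1)}=C\varphi\oplus C\varphi\T.$$

\begin{lemma}\label{finite}\hfill
\begin{enumerate}[(i)]
\item If $\chi$ extends to $L$, then $\varphi\T^2=-\varphi\T$, and $P_\chi$ is the direct sum of two weights, of dimensions $1$ and $|\uu|$. Their invariants are spanned by $\varphi+\varphi\T$ and $\varphi\T$, respectively.
\item If $\chi$ does not extend to $L$, then $\varphi\T^2=0$, and $P_\chi$ has a unique irreducible subrepresentation $\sigma$. Its invariants are spanned by $\varphi\T$.
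\item If in addition $|\uu|=p$ in case (ii), then $P_\chi/\sigma$ is a weight, whose invariants are spanned by the image of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{extend}, twisting by an extension of $\chi$ does not change $\T$, so we may assume $\chi=1$. As $[L:I]\equiv1\pmod p$, the permutation representation $P_1$ is the direct sum of the $L$-fixed line through $\varphi+\varphi\T$ and the kernel of the augmentation, which contains $\varphi\T$. Each summand has a line of invariants and is generated by the projection of $\varphi$, so each is irreducible. Finally, $(\varphi+\varphi\T)\T=|\uu|(\varphi+\varphi\T)=0$.

(ii) The operator $\sum_{u\in\uu}u$ kills $\varphi$ and maps $Q$ into $C\varphi\T$. Hence $\varphi\T^2=b\varphi\T$ for some $b\in C$. Write $P_{\chi^s}=C\varphi'\oplus Q'$ as above, and let $\theta:P_{\chi^s}\to P_\chi$ be the $L$-map with $\theta(\varphi')=\varphi\T$. Then $\theta(\varphi'\T)=b\varphi\T$, so $\ker\theta$ contains the nonzero vector $\varphi'\T-b\varphi'$.

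Suppose $b\neq0$. Then $\ker\theta\cap Q'$ has no nonzero invariants, so it is zero. Thus $\ker\theta$ is an $L$-stable line, isomorphic to $P_{\chi^s}/Q'\cong\chi^s$ as a representation of $I$. So $\chi^s$ extends to $L$ and equals $\chi$, contrary to hypothesis. Hence $b=0$.

A nonzero subrepresentation of $P_\chi$ contains some $x=a\varphi+a'\varphi\T\neq0$, and also $x\T=a\varphi\T$, so it contains $\varphi\T$. Therefore $\sigma=\operatorname{im}\theta$ is the only irreducible subrepresentation. Since $\ker\theta\neq0$, we have $\dim\sigma<\dim P_\chi$, and so $\varphi\notin\sigma$.

(iii) For $u\neq1$ in $\uu$ we have $nun^{-1}\notin I$ by (G2). The vector $n(\varphi\T)=\sum_u nun^{-1}\varphi$ of $\sigma$ therefore lies in $\varphi+Q$, and $Q\to P_\chi/\sigma$ is onto. Now $Q\cong C[\uu]\cong C[X]/(X^p)$, and every nonzero quotient of this module has a one-dimensional socle. So the invariants of $P_\chi/\sigma$ are spanned by the image of $\varphi$, which generates $P_\chi/\sigma$.
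\end{proof}

\begin{cor}\label{weights}\hfill
\begin{enumerate}[(i)]
\item The invariants of a weight $\sigma$ form a line, on which $I$ acts by a character $\chi_\sigma$ and $\T$ by a scalar $\lambda_\sigma$. The pairs $(\chi_\sigma,\lambda_\sigma)$ which occur are $(\chi,0)$ for all $\chi$, and $(\chi,-1)$ for those $\chi$ which extend to $L$. A weight is determined by $(\chi_\sigma,\lambda_\sigma)$, and also by $(\chi_\sigma,\dim\sigma)$.
\item For every representation $V$ of $L$, we have $V^{I(1)}\T\subset\soc_LV$.
\end{enumerate}
\end{cor}

\begin{proof}
A weight is finite-dimensional, so its restriction to $I$ has a character $\chi$ as a quotient, and it embeds in $P_\chi$. Part (i) can now be read off from Lemma \ref{finite}; note that a weight contained in $P_\chi$ has $\chi_\sigma=\chi^s$. For (ii), the space $V^{I(1)}$ is spanned by eigenvectors of $I$. Each is the image of $\varphi$ under a map $P_\chi\to V$, and $\varphi\T$ lies in the socle of $P_\chi$.
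\end{proof}

We write $[V:\sigma]$ for the multiplicity of $\sigma$ as a composition factor of $V$.

\begin{lemma}\label{symmetry}
For all $\chi$ and all weights $\sigma$, we have $[P_\chi:\sigma]=[P_{\chi^s}:\sigma]$.
\end{lemma}

\begin{proof}
For a finite-dimensional representation $V$ of $L$ or $I$, let $V^\dagger$ be the dual space with the action $(g\ell)(x)=\ell(\ol{g}^{-1}x)$. This is an exact contravariant involution which commutes with induction from $I$ to $L$. Since $\chi^\dagger=\chi^s$, we have $P_\chi^\dagger\cong P_{\chi^s}$, and it suffices to show that $\sigma^\dagger\cong\sigma$. As $\sigma$ is a quotient of $P_{\chi_\sigma}$, the weight $\sigma^\dagger$ embeds in $P_{\chi_\sigma^s}$. Thus $\chi_{\sigma^\dagger}=\chi_\sigma$. The dimensions also agree, so Corollary \ref{weights}(i) applies.
\end{proof}

\subsection{Injective Envelopes}

A weight $\sigma$ has an injective envelope $\inj_L\sigma$ in the category of smooth representations of $L$, that is, an injective object with socle $\sigma$ (see \cite{Pas04}, Section 6). Its restriction to $I$ is injective, because restriction has the exact left adjoint $C[L]\otimes_{C[I]}-$.

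\begin{lemma}\label{envelopes}
The representation $\inj_L\sigma$ is admissible, and as a representation of $H$ its space of invariants is a finite direct sum of representations $\gamma_\chi$. If $q=p$ and $L=K'$, this space is isomorphic to $\gamma_{\chi_\sigma}$.
\end{lemma}

\begin{proof}
By induction on the length, $\dim\Hom_L(V,\inj_L\sigma)=[V:\sigma]$ for finite-dimensional $V$. Taking $V=C[L/J]$ for open subgroups $J$ gives admissibility. Taking $V=P_\chi$ shows that $\chi$ occurs in the invariants with multiplicity $[P_\chi:\sigma]$, so the second claim follows from Lemma \ref{symmetry}.

Let $q=p$ and $L=K'$. By Lemma \ref{finite}, $P_\chi$ has two composition factors, with characters $\chi$ and $\chi^s$. They are not isomorphic: if $\chi=\chi^s$, then $\chi$ extends to $K'$ and their dimensions differ. Thus $[P_\chi:\sigma]$ is at most $1$, and vanishes unless $\chi\in\{\chi_\sigma,\chi_\sigma^s\}$. As the invariants are a nonzero sum of representations $\gamma_\chi$, they are $\gamma_{\chi_\sigma}$.
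\end{proof}

\section{Supersingular Modules and Principal Series}

\subsection{Supersingular Modules}

Let $e$ (resp.\ $e'$) be the sum of the $e_\chi$ over the characters $\chi$ which extend to $K$ (resp.\ $K'$). By Lemma \ref{finite} and Frobenius reciprocity, the relations
\begin{equation}\label{relations}
e_\chi\T_s=\T_se_{\chi^s},\quad e_\chi\T_{s'}=\T_{s'}e_{\chi^s},\quad \T_s(\T_s+e)=0,\quad \T_{s'}(\T_{s'}+e')=0
\end{equation}
hold on the invariants of every representation of $G$. They therefore hold in $\hh$, which is the space of invariants of $\cind_{I(1)}^G1$.

\begin{defn}
A simple right $\hh$-module is \emph{supersingular} if it is killed by
$$Z=(\T_s+e)(\T_{s'}+e')+\T_{s'}\T_s.$$
\end{defn}

\begin{lemma}\label{modules}
A supersingular module $M$ is one-dimensional, and is killed by $\T_{s'}\T_s$.
\end{lemma}

\begin{proof}
By \eqref{relations} we have $\T_sZ=\T_s\T_{s'}\T_s$, so this element kills $M$. Call a vector \emph{homogeneous} if it is a nonzero element of some $Me_\chi$. If $x$ is homogeneous, then by \eqref{relations} the vector $x\T_s$ is either zero or a homogeneous eigenvector of $\T_s$, and likewise for $\T_{s'}$. In particular, $\T_{s'}$ has a homogeneous eigenvector $x$. The last nonzero term of the sequence
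$$x,\quad x\T_s,\quad x\T_s\T_{s'},\quad x\T_s\T_{s'}\T_s=0$$
is a homogeneous eigenvector of one of $\T_s,\T_{s'}$ and is killed by the other. It spans a submodule, which must be $M$. So $\T_s$ and $\T_{s'}$ act by scalars $\lambda$ and $\lambda'$, and $\lambda^2\lambda'=0$.
\end{proof}

\begin{remark}
This notion agrees with that of \cite{KX}, Section 3.2. The finite group $\mathrm{SU}(2,1)$ is generated by unipotent elements, so $\chi$ extends to $K$ exactly when it factors through the determinant. The central elements required to act by zero in \cite{KX} are then $Ze_\chi$ for $\chi=\chi^s$, and $\T_{s'}\T_se_\chi+\T_s\T_{s'}e_{\chi^s}$ for $\chi\neq\chi^s$. Their sum is $Z$. Conversely, by the lemma, each of them kills a simple module which is killed by $Z$.
\end{remark}

\begin{defn}
Let $M=Me_\chi$ be a supersingular module, on which $\T_s$ and $\T_{s'}$ act by $\lambda$ and $\lambda'$. We denote by $\rho_M$ the weight of $K$ with pair $(\chi,\lambda)$, and by $\rho'_M$ the weight of $K'$ with pair $(\chi,\lambda')$. These exist and are unique, by \eqref{relations} and Corollary \ref{weights}(i).
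\end{defn}

\subsection{Principal Series}

\begin{lemma}\label{ps}
Let $\xi$ be a character of $B$, and let $\pi$ be a subquotient of $\ind_B^G\xi$ with $\dim\pi>1$. Then $\T_{s'}\T_s$ has a nonzero eigenvalue on $\pi^{I(1)}$.
\end{lemma}

\begin{proof}
Let $V_0\subset\ind_B^G\xi$ be the $B$-stable hyperplane of functions vanishing at $1$. By (G3) and compactness of $B\backslash G$, restriction to $n_sU$ identifies $V_0$ with the space of locally constant, compactly supported functions on $U$. For $A\subset U$ compact open and $u\in U$, we have
$$u\mathbf{1}_A=\mathbf{1}_{Au^{-1}},\qquad t\mathbf{1}_A=c\,\mathbf{1}_{tAt^{-1}},\qquad\text{where } c=\xi(n_stn_s^{-1})\neq0.$$
Let $f=\mathbf{1}_{U_0}$, and let $W\subset V_0$ consist of the functions supported in $U_0$. Then $W^{U_0}=Cf$. Since $Bn_sU_0=Bn_sI(1)$, the space $W$ is stable under $I(1)$. It has nonzero invariants, so $f$ is invariant, and \eqref{action} gives $f\T_{s'}\T_s=cf$.

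Write $\pi=V_1/V_2$. It remains to show that $f$ lies in $V_1$ and not in $V_2$. The groups $t^mU_0t^{-m}$, $m\in\mathbb{Z}$, exhaust $U$ and form a basis of neighborhoods of $1$. As $\dim V_1>1$, we have $V_1\cap V_0\neq0$. Applying a power of $t$ gives $V_1\cap W\neq0$, and taking $U_0$-fixed vectors gives $f\in V_1$. On the other hand, the translates $ut^mf$ span the hyperplane $V_0$, while $V_2$ has codimension greater than $1$. Hence $f\notin V_2$.
\end{proof}

\section{Supersingular Representations}

\subsection{The Construction when $q=p$}

\begin{prop}\label{glue}
Let $q=p$, and let $\rho$ and $\rho'$ be weights of $K$ and $K'$ with $\chi_\rho=\chi_{\rho'}$. The action of $K$ on $\inj_K\rho$ extends to a smooth action of $G$ for which the $K'$-representation generated by $\rho^{I(1)}$ is isomorphic to $\rho'$.
\end{prop}

\begin{proof}
Let $\Omega=\inj_K\rho$. By Lemma \ref{envelopes}, $\Omega^{I(1)}\cong\gamma_{\chi_1}\oplus\dots\oplus\gamma_{\chi_r}$, and we may take $\chi_1=\chi_\rho$. Choose weights $\tau_i$ of $K'$ with $\chi_{\tau_i}=\chi_i$ and $\tau_1=\rho'$, and let $\Omega'=\bigoplus_i\inj_{K'}\tau_i$. By the same lemma there is an $H$-isomorphism $\Omega^{I(1)}\to(\Omega')^{I(1)}$. We choose it to send the line $\rho^{I(1)}$ to the line $\tau_1^{I(1)}$, which has the same character.

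Since $\Omega'|_I$ is injective, this isomorphism extends to an $I$-map $\iota:\Omega\to\Omega'$. The kernel of $\iota$ has no nonzero invariants, so it is zero. Since $\Omega|_I$ is injective, $\iota(\Omega)$ has an $I$-stable complement, which is zero for the same reason. Transporting the action of $K'$ along $\iota$, we obtain actions of $K$ and $K'$ on $\Omega$ which agree on $I$. By (G1) they define an action of $G$. It is smooth because $K$ is open.
\end{proof}

\begin{thm}\label{main}
Let $q=p$, let $M$ be a supersingular module, and let $\rho=\rho_M$.
\begin{enumerate}[(i)]
\item The action of $K$ on $\Omega=\inj_K\rho$ extends to an action of $G$ for which $\rho^{I(1)}$ is an $\hh$-submodule of $\Omega^{I(1)}$ isomorphic to $M$.
\item For every such extension, the $G$-subrepresentation $\pi$ generated by $\rho$ is irreducible, admissible and supersingular, and $\soc_K\pi=\rho$.
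\item Representations obtained in this way from nonisomorphic modules are nonisomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Proposition \ref{glue} to $\rho_M$ and $\rho'_M$. The generators $\T_h$, $\T_s$, $\T_{s'}$ of $\hh$ then act on the line $\rho^{I(1)}$ as they do on $M$.

(ii) Every nonzero $K$-stable subspace of $\Omega$ contains $\rho$. Hence $\pi$ is irreducible and $\soc_K\pi=\rho$. It is admissible by Lemma \ref{envelopes}.

If $\pi$ were a character of $G$, then $e$ and $e'$ would act on $M$ by $1$, and $\T_s$ and $\T_{s'}$ by $0$, so that $Z$ would act by $1$. Thus $\dim\pi>1$. If $\pi$ were not supersingular, Lemma \ref{ps} would give a nonzero $x\in\pi^{I(1)}$ and $c\in C^\times$ with $x=c^{-1}(x\T_{s'})\T_s$. By Corollary \ref{weights}(ii), $x$ would lie in $\soc_K\pi=\rho$, and hence in $\rho^{I(1)}\cong M$. But $\T_{s'}\T_s$ kills $M$ by Lemma \ref{modules}, a contradiction.

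(iii) The module $M$ is recovered from $\pi$ as the submodule $(\soc_K\pi)^{I(1)}$ of $\pi^{I(1)}$.
\end{proof}

\subsection{Diagrams}

We now translate the theorem into the language of \cite{KX}. A \emph{diagram} $D$ consists of representations $D_0$, $D_0'$, $D_1$ of $K$, $K'$, $I$, together with $I$-maps $r:D_1\to D_0$ and $r':D_1\to D_0'$. The $0$-homology $H_0(D)$ of the associated coefficient system is the cokernel of the map
$$\cind_I^GD_1\longrightarrow\cind_K^GD_0\oplus\cind_{K'}^GD_0'$$
induced by $(r,-r')$. The system $\mathcal{D}_M$ comes from the diagram $D_M$ formed by $\rho_M$, $\rho'_M$ and their common character $\chi$, embedded in each as the line of invariants. Each system $\mathcal{E}_M$ of \cite{KX} comes from a diagram $D$ as in the following statement.

\begin{cor}\label{homology}
Let $q=p$ and let $M$ be a supersingular module. There is an embedding of diagrams $D_M\to D$ such that $D_0=\inj_K\rho_M$ and the maps $r,r'$ of $D$ are bijective. For every such embedding, the image of $H_0(D_M)\to H_0(D)$ is nonzero, irreducible, admissible and supersingular, with $K$-socle $\rho_M$. Its isomorphism class determines that of $M$.
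\end{cor}

\begin{proof}
The proof of Proposition \ref{glue} provides such a diagram, with spaces $\Omega$, $\Omega'$, $\Omega|_I$ and maps $\mathrm{id}$, $\iota$. Given any such $D$, identify its three spaces by $r$ and $r'$. By (G1) we obtain a representation $\Omega$ of $G$. It contains $\rho_M$ and $\rho'_M$ with a common line of invariants, so it is as in Theorem \ref{main}(i).

By Frobenius reciprocity, a $G$-map $H_0(D)\to V$ is the same as a linear map $\Omega\to V$ commuting with $K$ and $K'$, that is, with $G$. So $H_0(D)=\Omega$. The image of $H_0(D_M)$ is generated by $\rho_M$ and $\rho'_M$, hence by their common line. It is therefore the representation $\pi$ of Theorem \ref{main}.
\end{proof}

\section{Some Remarks}

\subsection{The Hypothesis $q=p$}

The hypothesis entered only through Lemma \ref{finite}(iii), applied to $K'$. For $q=p^2$ the two injective representations cannot always be matched (\cite{KX}, Section 8.1), and we make no existence claim for $q\neq p$.

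\subsection{The Number of Representations}

Let $q=p$. By Proposition \ref{glue}, every pair of weights of $K$ and $K'$ with the same character $\chi$ gives a character of $\hh$. Among these, $Z$ kills exactly one if $\chi\neq\chi^s$, and exactly two if $\chi=\chi^s$. There are $(p^2-1)(p+1)$ characters $\chi$, of which $(p+1)^2$ satisfy $\chi=\chi^s$. Theorem \ref{main} therefore gives at least $p(p+1)^2$ nonisomorphic supersingular representations of $G$.

\end{document}
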